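\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Ssect}[2]{\subsection{\normalfont\scshape #1}\label{#2}%
\mbox{}\par\nopagebreak\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\ki}{\mathcal I}
\newcommand{\kk}{\mathcal K}
\newcommand{\km}{\mathcal M}
\newcommand{\ko}{\mathcal O}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ot}{\otimes}

\begin{document}

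\title{Wide extensions on surfaces and lifting of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth irreducible complex projective surface, polarized by an
ample line bundle $\ko_X(1)$ of class $h$. Slopes and $\mu$-semistability are
taken with respect to $h$:
\[\mu(B)\ =\ \frac{c_1(B)\cdot h}{\rk(B)} .\]
An unstable vector bundle on $X$ may well have stable deformations. A theorem
of J.-M.~Dr\'ezet \cite[Th\'eor\`eme 9.3.1]{dr} says that the bundles he calls
\emph{wide extensions} behave differently once they are unstable enough: they
keep their Harder--Narasimhan polygon under deformation. The aim of this
article is to obtain this theorem by counting global sections.

\Ssect{The case of rank 2}{intro1}

The deformations of unstable bundles of rank 2 on $\PP_2$ were studied by
S.A.~Str\o mme in \cite{st}. He determined which families of such bundles form
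irreducible components of the space of all bundles.

C.~Walter extended this in \cite{wa} to torsion-free sheaves of rank 2, on
$\PP_2$ and on ruled surfaces without curves of negative self-intersection. He
compares the dimensions of the strata, and follows the destabilizing subsheaf
through a specialization.

\Ssect{Wide extensions}{intro2}

The following notions come from \cite[2.3.1, 5.1.1, 6.2.2]{dr}. A vector bundle
$V$ is \emph{2-smooth} if the trace $\Ext^2(V,V)\to H^2(\ko_X)$ is injective.
Consider an exact sequence of non-zero sheaves
\[(L)\qquad\qquad 0\lra\Gamma\lra E\lra F\lra 0\]
with $\Gamma$, $E$ locally free and $F$ torsion-free. Dualizing gives
\[(L^*)\qquad\qquad 0\lra F^*\lra E^*\lra G\lra 0 ,\]
where $G$ has finite colength in $\Gamma^*$. The extension $(L)$ is \emph{wide}
if $\Gamma$ and $F^*$ are simple and 2-smooth, and
\[\Ext^i(F^{**},\Gamma)=0\quad(i=1,2),\qquad
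\Ext^i(\Gamma,F^{**})=0\quad(i=0,1),\]
\[\Ext^2(F,\Gamma)=\Ext^2(G,F^*)=0 .\]
We allow $F$ to be locally free, in which case a wide extension splits.

\Ssect{Deformations of wide extensions}{intro3}

For $i=0,1$, fix $r_i\geq1$, $a_i\in H^2(X,\Z)$ and $b_i\in\Z$. For $j\in\Z$,
let $\km_i(j)$ be the set of $\mu$-semistable torsion-free sheaves of rank
$r_i$ and Chern classes $a_i$, $b_i+j$. Consider a wide extension
\begin{equation}\label{ext}
0\lra A(d)\lra E\lra F\lra 0,\qquad A\in\km_0(0),\quad F\in\km_1(0).
\end{equation}
In chapter \ref{main} we prove the

\begin{theointro}
For $d\gg0$, every small deformation of $E$ is a wide extension
$0\to A'(d)\to E'\to F'\to0$ of the same type: $A'$ and $F'$ are
$\mu$-semistable, with the ranks and first Chern classes of $A$ and $F$.
\end{theointro}

In \cite{dr} it is assumed that $\Pic(X)\simeq\Z$ and that $A$, $F$ are
Gieseker semistable. We need neither assumption. The word \emph{type} has the
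meaning it has in the proof given there, which consists in showing that the
Harder--Narasimhan polygon (the ranks and degrees of the factors) does not
change. We also verify that the deformed extension satisfies all the conditions
of \ref{intro2}. One cannot require in addition that $c_2(A')=b_0$ and
$c_2(F')=b_1$, or that the deformed extension be non-split: \ref{example} gives
a counterexample.

\Ssect{Method}{intro4}

The proof in \cite{dr} proceeds by elimination. Bogomolov's inequality, applied
to the Harder--Narasimhan factors of a deformation, bounds $\int P'(x)^2dx$
from below, where $P$ is the polygon. All polygons below that of $E$ are then
ruled out, using a variational inequality for concave functions and an
induction on the rank with a case analysis on the shape of $P$.

We use none of these steps, and construct the destabilizing subsheaf directly.
Twist $E$ so that the subbundle becomes $A(m)$, with $m$ large but independent
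of $d$. Then $h^1$ is at most the length $\ell$ of $F^{**}/F$. So along a
one-parameter deformation, the sections which lift form a subspace of
codimension at most $\ell$, and this is enough to generate $A(m)$ outside a
finite set. On the other hand $\Lambda^{r_0+1}$ has no sections, so the lifted
sections cannot generate a subsheaf of rank greater than $r_0$. The saturation
of the subsheaf they generate is the one we want.

The other ingredient is the classical use of a proper Quot scheme to prove that
semistability is open (cf.~\cite{sh}, \cite[2.3.1]{hl}). The remark that a
limit of destabilizing subsheaves must lie in $\Gamma$ is used in rank 2 in
\cite[\S4]{wa}.

\Ssect{Plan of the following chapters}{intro5}

Chapter \ref{prel} collects standard facts on families of sheaves.

Chapter \ref{main} contains the proof of the theorem. The lifting argument is
in \ref{lift}.

Chapter \ref{compl} is not needed for the proof. It gives the counterexample
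mentioned above, and an explicit value of $d$ beyond which the polygon is
constant.

\section{Preliminaries}\label{prel}

\Ssect{Families of sheaves}{fam}

A \emph{deformation} of a vector bundle $E$ will be a vector bundle $\ke$ on
$S\times X$, where $S$ is a scheme of finite type over $\C$, together with a
point $s_0\in S$ such that $\ke_{s_0}\simeq E$. All points are closed.

This covers the deformations over analytic germs used in \cite{dr}. Indeed, for
$n\gg0$ the sections of $E(n)$ extend to such a deformation and generate it.
The deformation is therefore induced by a holomorphic map to a Quot scheme of
$H^0(E(n))\ot\ko_X(-n)$. Since our statements concern only the bundles $\ke_s$
for $s$ near $s_0$, it suffices to prove them for the universal quotient.

We use the following standard results.

\begin{enumerate}
\item[(B)] The $\mu$-semistable sheaves with a given Hilbert polynomial form a
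bounded set \cite[3.3.7]{hl}. Boundedness is preserved by taking duals, and by
tensor products and exterior powers of vector bundles.
\item[(V)] If $B$ runs through a bounded set, then $H^1(B(n))=H^2(B(n))=0$ for
$n\gg0$, uniformly in $B$ (Serre). If the $B$ are locally free, Serre duality
gives also $H^0(B(-n))=H^1(B(-n))=0$ for $n\gg0$.
\item[(Q)] The saturated subsheaves of the $\ke_s$ whose slope is bounded below
have finitely many Hilbert polynomials, and for each polynomial the relative
Quot scheme of $\ke$ is proper over $S$ (Grothendieck, \cite[1.7.9,
2.2.4]{hl}).
\item[(S)] In a flat family $(K_q)$ of coherent sheaves on $X$, the rank and
Chern classes are locally constant. For a line bundle $N$, the function
$\dim\Hom(K_q,K_q\ot N)$ is upper semicontinuous \cite[7.7.8]{ega}.
\end{enumerate}

Recall also that on a smooth surface a saturated subsheaf of a vector bundle is
locally free, and that a torsion-free sheaf is $\mu$-semistable if and only if
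its dual is.

\Ssect{A criterion for wideness}{crit}

\begin{lemm}\label{wide}
1 -- A non-zero vector bundle $V$ is simple and 2-smooth if and only if
$\dim\Hom(V,V\ot N)\leq h^0(N)$ for $N=\ko_X$ and $N=\omega_X$.

2 -- An extension $(L)$ is wide if $\Gamma$, $F^*$ are simple and 2-smooth and
$H^i(\Gamma\ot F^*\ot N)=0$ for $i=1,2$ and $N=\ko_X,\omega_X$.
\end{lemm}

\begin{proof}
Assertion 1 follows from Serre duality and the surjectivity of the trace. In 2,
the case $N=\ko_X$ gives the vanishing of $\Ext^i(F^{**},\Gamma)$, and the case
$N=\omega_X$ gives that of $\Ext^{2-i}(\Gamma,F^{**})$ by duality. Since
$\Ext^3$ vanishes on $X$, the spaces $\Ext^2(F,\Gamma)$ and $\Ext^2(G,F^*)$ are
quotients of $\Ext^2(F^{**},\Gamma)$ and $\Ext^2(\Gamma^*,F^*)$. Both of these
equal $H^2(\Gamma\ot F^*)=0$.
\end{proof}

\Ssect{Subsheaves of maximal slope}{maxslope}

\begin{lemm}\label{open}
Suppose that in $(L)$ the sheaves $\Gamma$, $F$ are $\mu$-semistable and
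$\mu(\Gamma)>\mu(F)$. Let $\ke$ be a deformation of $E$. Then for $s$ near
$s_0$:
\begin{enumerate}
\item[(i)] every non-zero subsheaf of $\ke_s$ has slope at most $\mu(\Gamma)$;
\item[(ii)] if a saturated subsheaf $K\subset\ke_s$ has the rank and slope of
$\Gamma$, then $K$ is a $\mu$-semistable vector bundle with
$c_1(K)=c_1(\Gamma)$ and $c_2(K)\geq c_2(\Gamma)$, and it is simple and
2-smooth if $\Gamma$ is.
\end{enumerate}
\end{lemm}

\begin{proof}
By (Q) there are a proper morphism $f:Q\to S$ and a flat family of non-zero
subsheaves $K_q\subset\ke_{f(q)}$ of slope $\geq\mu(\Gamma)$ which includes all
the saturated ones. Let $Q'$ be the set of $q$ such that
$\mu(K_q)=\mu(\Gamma)$ and, if $\rk(K_q)=\rk(\Gamma)$,
\[c_1(K_q)=c_1(\Gamma),\qquad c_2(K_q)\geq c_2(\Gamma),\]
\[\dim\Hom(K_q,K_q\ot N)\leq\dim\Hom(\Gamma,\Gamma\ot N)
\qquad(N=\ko_X,\omega_X).\]
By (S), $Q'$ is open.

Suppose that $f(q)=s_0$. Since $\Gamma$ and $F$ are $\mu$-semistable and
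$\mu(F)<\mu(\Gamma)\leq\mu(K_q)$, the image of $K_q$ in $F$ is zero and
$\mu(K_q)=\mu(\Gamma)$. If moreover $\rk(K_q)=\rk(\Gamma)$, then $K_q$ has
finite colength in $\Gamma$, so $K_q^{**}=\Gamma$ and $\Hom(K_q,K_q\ot N)$
embeds in $\Hom(\Gamma,\Gamma\ot N)$. Thus $q\in Q'$.

The closed set $f(Q\setminus Q')$ therefore misses $s_0$. Outside it (i) holds,
and (ii) follows from (i), the definition of $Q'$ and lemma \ref{wide}, 1.
\end{proof}

\section{Deformations of wide extensions}\label{main}

\Ssect{The main theorem}{thm}

By (B) there is an integer $\ell$ such that $F^{**}/F$ has length at most
$\ell$ for all $F\in\km_1(0)$. In this chapter, $d\gg0$ means that $d$ exceeds
a bound depending only on $(X,\ko_X(1))$ and the $r_i$, $a_i$, $b_i$.

\begin{theo}\label{theo}
Let $d\gg0$, let \eqref{ext} be a wide extension and $\ke$ a deformation of
$E$. Then for every $s$ near $s_0$ there is a wide extension
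\[0\lra A_s(d)\lra\ke_s\lra F_s\lra0\]
with $A_s\in\km_0(j)$ and $F_s\in\km_1(-j)$ for some $j$, $0\leq j\leq\ell$. In
particular $\ke_s$ has the same Harder--Narasimhan polygon as $E$.
\end{theo}

The essential point is the following result, which is proved in \ref{lift}.

\begin{prop}\label{key}
Under the same hypotheses, for every $s$ near $s_0$ there is a subsheaf
$K\subset\ke_s$ with
\[\rk(K)=r_0,\qquad c_1(K)=c_1(A(d)),\qquad c_2(K)\leq c_2(A(d))+\ell .\]
\end{prop}

\begin{proof}[Proof of theorem \ref{theo}]
For $d\gg0$ we have $\mu(A(d))>\mu(F)$, so lemma \ref{open} applies to
\eqref{ext} and to its dual sequence.

Let $A_s(d)$ be the saturation of $K$ in $\ke_s$, and $F_s$ the quotient. By
\ref{open}~(i), $A_s(d)$ has the same slope as $K$. So $A_s(d)/K$ has finite
length and $c_2(A_s(d))\leq c_2(K)$. By \ref{open}~(ii), $A_s$ is a simple
2-smooth bundle belonging to $\km_0(j)$, with $0\leq j\leq\ell$. Hence $F_s$
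has rank $r_1$ and Chern classes $a_1$, $b_1-j$.

The subsheaf $F_s^*\subset\ke_s^*$ is saturated and has the rank and slope of
$F^*$. By \ref{open}~(ii) for the dual sequence, it is $\mu$-semistable, simple
and 2-smooth. In particular $F_s\in\km_1(-j)$.

By (B), the bundles $A_s\ot F_s^*$ lie in a bounded set which does not depend
on $d$. For $d\gg0$ the extension is therefore wide, by (V) and lemma
\ref{wide}, 2.
\end{proof}

\Ssect{Lifting of sections}{lift}

\begin{proof}[Proof of proposition \ref{key}]
Using (B) and (V), fix $m$ such that $H^1(B(m))=0$ for all
$B\in\km_0(0)\cup\km_0(\ell+1)$. Put $E'=E(m-d)$, so that
\[0\lra A(m)\lra E'\lra F(m-d)\lra0 .\]

\medskip

\emph{Step 1. For $d\gg0$ we have $h^1(E')\leq\ell$ and
$H^0(\Lambda^{r_0+1}E')=0$.}

Since $H^1(A(m))=0$, we have
$h^1(E')\leq h^1(F(m-d))\leq\ell+h^1(F^{**}(m-d))$, and the last term vanishes
by (V).

Let $U$ be the complement of the finite set where $F$ is not locally free. As
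$\Lambda^{r_0+1}A=0$, the bundle $\Lambda^{r_0+1}E'$ has over $U$ a filtration
whose quotients are the restrictions of the vector bundles
\[\bigl(\Lambda^{r_0+1-k}A\ot\Lambda^kF^{**}\bigr)\bigl((r_0+1)m-kd\bigr),
\qquad1\leq k\leq r_0+1 .\]
Their sections over $U$ extend to $X$, and so vanish for $d\gg0$ by (V).

\medskip

Now let $s\neq s_0$ be any point of an irreducible component of $S$ through
$s_0$. Two points of an irreducible variety lie on an irreducible curve
\cite[\S6]{mu}. After a base change we may thus assume that $S$ is a smooth
irreducible affine curve, and that $s_0$ is the divisor of a function $t$. Put
$\ke'=\ke(m-d)$, and let $\kk\subset\ke'$ be the saturation of the subsheaf
generated by $H^0(S\times X,\ke')$. The sheaves $\kk$ and $\ke'/\kk$ are
torsion-free, hence flat over $S$. So the fibres of $\kk$ are subsheaves of
those of $\ke'$, and they all have the same rank and Chern classes.

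We shall show that $\kk_{s_0}$ is a subsheaf of $A(m)$ of colength at most
$\ell$. The proposition then holds with $K=\kk_s(d-m)$.

\medskip

\emph{Step 2. The rank of $\kk$ is at most $r_0$.}

Otherwise $\Lambda^{r_0+1}\ke'$ has a non-zero section. Dividing it by the
highest possible power of $t$ and restricting to $t=0$, we get a non-zero
section of $\Lambda^{r_0+1}E'$. This contradicts step 1.

\medskip

\emph{Step 3. The subspace $H^0(\kk_{s_0})$ has codimension at most $\ell$ in
$H^0(E')$.}

This subspace contains the image of $H^0(\ke')$. Let $M=H^1(S\times X,\ke')$.
Multiplication by $t$ on $\ke'$ gives the exact sequence
\[H^0(\ke')\lra H^0(E')\lra M\stackrel{t}{\lra}M\lra H^1(E').\]
The module $M$ is finitely generated over $\ko(S)$, so its localization at
$s_0$ is the sum of a free module and a module of finite length. The
codimension of the image of $H^0(\ke')$ is therefore
\[\dim\ker(t:M\to M)\ \leq\ \dim(M/tM)\ \leq\ h^1(E')\ \leq\ \ell .\]

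\medskip

\emph{Step 4. Conclusion.}

Let $J=\kk_{s_0}\cap A(m)$. By step 3, $H^0(J)$ has codimension at most $\ell$
in $H^0(A(m))$. Suppose that $A(m)/J$ has length greater than $\ell$, possibly
infinite. Then it has a quotient of length exactly $\ell+1$. In other words
$J\subset B(m)$ for some $B\subset A$ of colength $\ell+1$. But
$B\in\km_0(\ell+1)$, so $H^1(B(m))=0$ and $H^0(B(m))$ has codimension $\ell+1$
in $H^0(A(m))$. This is a contradiction.

Hence $J$ has colength at most $\ell$ in $A(m)$, and in particular has rank
$r_0$. By step 2, $\kk_{s_0}/J$ is a torsion sheaf. It embeds in the
torsion-free sheaf $F(m-d)$, so $\kk_{s_0}=J$.
\end{proof}

\section{Complements}\label{compl}

\Ssect{The second Chern classes: an example on $\PP_2$}{example}

We show that $j>0$ does occur in theorem \ref{theo}, for all large $d$. Let
$x,y,z$ be coordinates on $\PP_2$, $p=(0:0:1)$, and $t$ the coordinate on $\C$.
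On $\C\times\PP_2$ consider
\[\phi=(x,\ yz,\ y^2+tz^2)\ :\ W=\ko(-1)\oplus\ko(-2)^{\oplus2}\lra\ko .\]
This morphism is surjective except at $(0,p)$, and the image of $\phi_0$ is the
ideal sheaf $\ki_p$. So $A_t=\ker(\phi_t)$ is a bundle of rank 2 with
\[c_1(A_t)=-5,\qquad c_2(A_0)=7,\qquad c_2(A_t)=8\quad(t\neq0).\]
The forms $x^2,xy,xz,yz,y^2+tz^2$ are linearly independent, so $H^0(A_t(2))=0$.
Hence every $A_t$ is $\mu$-stable. It follows that $A_t$ is simple and
$\Hom(A_t,A_t(-3))=0$, so $A_t$ is 2-smooth.

Let $\ka=\ker(\phi)$, and let $\ke$ be the push-out of $\ka\subset W$ along
$z^d:\ka\to\ka(d)$. Where $z\neq0$ it is isomorphic to $W$, and away from
$(0,p)$ it is an extension of $\ko$ by the vector bundle $\ka(d)$. So $\ke$ is
locally free. The induced morphism $\ke_t\to\ko$ has the same image as
$\phi_t$. Its kernel is a vector bundle isomorphic to $A_t(d)$ away from $p$,
hence everywhere. We obtain
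\[0\to A_0(d)\to\ke_0\to\ki_p\to0,\qquad\quad
0\to A_t(d)\to\ke_t\to\ko\to0\quad(t\neq0).\]
For $d\gg0$ the first extension is wide by lemma \ref{wide}, and its two terms
are stable. The second is the Harder--Narasimhan filtration of $\ke_t$, which
is unique, so $j=1$. It also splits for $d\geq3$, because $H^1(A_t(d))$ is the
part of degree $d$ of $\C[x,y,z]/(x,yz,y^2+tz^2)$, which is then zero.

\begin{rema}
Suppose that $A$ and $F$ are Gieseker semistable. At the points $s$ near $s_0$
where $j=0$, the sheaves $A_s$ and $F_s$ are Gieseker semistable too, so they
belong to the same moduli spaces as $A$ and $F$. Indeed, in the proof of lemma
\ref{open} the only $K_q$ over $s_0$ with the rank and Chern classes of
$\Gamma$ is $\Gamma$ itself. For subsheaves with these invariants we may thus
add to the definition of $Q'$ the Gieseker semistability of $K_q$ and
$\ke_{f(q)}/K_q$, which is an open condition \cite[2.3.1]{hl}. Note that $j=0$
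always holds if $r_0=1$, since $A$ and $A_s$ are then line bundles.
\end{rema}

\Ssect{An explicit bound}{bound}

If one is willing to use Bogomolov's inequality, as in \cite{dr}, the constancy
of the polygon can be made effective. The study of polygons is then replaced by
the identity underlying the Bhatia--Davis bound for a variance \cite{bd}. For a
sheaf $B$ of rank $n>0$ and slope $\nu$, put
\[\delta(B)\ =\ n\nu^2-2(h\cdot h)\ch_2(B).\]
We have $\delta(B(d))=\delta(B)$. If $B$ is $\mu$-semistable, Bogomolov's
inequality $c_1(B)^2\geq2n\ch_2(B)$ \cite[3.4.1]{hl} and the Hodge index
theorem give $\delta(B)\geq0$.

\begin{prop}
In the situation of lemma \ref{open}, suppose that
\[\mu(\Gamma)-\mu(F)\ >\ \rk(E)\bigl(\delta(\Gamma)+\delta(F)\bigr).\]
Then for $s$ near $s_0$, $\ke_s$ has the same Harder--Narasimhan polygon as
$E$.
\end{prop}

\begin{proof}
Put $\alpha=\mu(\Gamma)$, $\beta=\mu(F)$ and $w(B)=n(\alpha-\nu)(\nu-\beta)$.
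The function
\[\delta(B)+w(B)\ =\ (\alpha+\beta)n\nu-\alpha\beta n-2(h\cdot h)\ch_2(B)\]
is linear in the Chern character of $B$. So the factors $B_i$ of the
Harder--Narasimhan filtration of $\ke_s$ with respect to $\mu$ satisfy
$\sum w(B_i)\leq\delta(\Gamma)+\delta(F)$. By \ref{open}~(i), applied to $(L)$
and $(L^*)$, their slopes lie in $[\beta,\alpha]$, so $w(B_i)\geq0$.

Suppose that some factor $B$ has $\beta<\nu<\alpha$. Then
$\rk(\Gamma)n(\alpha-\nu)$ and $\rk(F)n(\nu-\beta)$ are positive integers. Thus
$\rk(\Gamma)w(B)\geq\nu-\beta$ and $\rk(F)w(B)\geq\alpha-\nu$. Adding these
gives $\rk(E)w(B)\geq\alpha-\beta$, which contradicts the hypothesis. So only
the slopes $\alpha$ and $\beta$ occur, and the corresponding ranks are
determined by the rank and degree of $E$.
\end{proof}

\end{document}
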